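\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Y}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}
\title{Transposed Weight Systems\\ and\\ Extremal Klt Calabi--Yau Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
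\maketitle

\begin{abstract}
We disprove, in every dimension $n\ge3$, Esser's conjecture on the smallest
minimal log discrepancy and the conjecture of Esser--Totaro--Wang on the
largest index of a klt Calabi--Yau variety. For $n\ge4$ we also disprove the
conjecture of Esser--Liu--Wang on exceptional Fano varieties. Our Calabi--Yau
examples are asymptotically optimal among varieties of Delsarte type.
\end{abstract}

\section*{Introduction}

A normal complex projective variety $X$ is Calabi--Yau if $K_X\sim_\Q0$. Its
index is the least $m\ge1$ with $mK_X\sim0$. By a theorem of Hacon, McKernan
and Xu \cite{HMX}, the minimal log discrepancy (mld) of a klt Calabi--Yau
variety has a positive lower bound in each dimension. For surfaces the smallest
mld is $1/13$ and the largest index is $19$ \cite[Proposition 6.1]{ETW}.

In higher dimensions, Esser constructed a candidate for the smallest mld, and
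Esser, Totaro and Wang a candidate for the largest index. They conjectured that
these are optimal \cite[Conjecture 4.4]{E}, \cite[Conjecture 7.10]{ETW}. Both
candidates are quotients of quasi-smooth hypersurfaces, and both were studied
further in \cite{ET}. Let $s_0=2$, $s_{k+1}=s_k(s_k-1)+1$ be Sylvester's
sequence. Esser, Liu and Wang \cite[Conjecture 1.2]{ELW} conjectured that the
smallest mld of an exceptional Fano $n$-fold is
\[
\frac{4(s_n-1)}{s_n^3-9s_n}\quad(n\text{ even}),\qquad
\frac{4(s_n-3)}{s_n^3-19s_n+14}\quad(n\text{ odd}).
\]

We show that the first two conjectures fail for all $n\ge3$, and that the third
fails for all $n\ge4$. The first cases are the following.
\begin{center}
\begin{tabular}{l|c|c|c}
 & $n$ & conjectured & obtained here\\ \hline
Calabi--Yau, mld & 3 & $1/311$ & $1/493$\\
 & 4 & $1/677785$ & $1/907063$\\ \hline
Calabi--Yau, index & 3 & $493$ & $881$\\
 & 4 & $1201495$ & $1811267$\\ \hline
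exceptional Fano, mld & 4 & $903/737536085$ & $752/682110623$
\end{tabular}
\end{center}
As $n\to\infty$, our mld's are asymptotic to $18/(5s_n^2)$ and our indices to
$5s_n^2/9$. We prove that these constants are sharp for varieties of Delsarte
type. This class contains the quotients of all weighted Calabi--Yau
hypersurfaces defined by $n+2$ independent monomials, quasi-smooth or not, by
diagonal groups acting freely in codimension one. We do not claim optimality
among all klt Calabi--Yau varieties.

The method is to read log discrepancies from the weight system of the
Berglund--H\"ubsch transpose \cite{BH}. For quasi-smooth hypersurfaces this is
due to Esser \cite[Theorem 3.1]{E}, and a related local formula is in
\cite[\S3]{ELW}. Non-quasi-smooth extremal hypersurfaces were introduced by
Totaro \cite{T}. Our equations are close in shape to his and to those of
\cite{ELW}. In particular, the device of sharing the Sylvester variables
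between the last two monomials, and the constant $5/9$, go back to his examples
of large bottom weight \cite[\S8]{T}. Our bounds start from inequalities of the
kind proved for lattice simplices in \cite{P}, \cite{A}, \cite{AKN}. The new
point there is to measure the loss caused by the absence of a boundary divisor.

Section 1 defines varieties of Delsarte type and computes their log
discrepancies. Section 2 contains the counterexamples. Section 3 proves that
they are asymptotically optimal in this class.

\section{Calabi--Yau Varieties of Delsarte Type}

We use the terminology of \cite{K}. Put $t_k:=s_k-1=s_0\cdots s_{k-1}$. Then
\begin{equation}\label{syl}
\sum_{j<k}\frac1{s_j}=1-\frac1{t_k},\qquad
\frac{t_k}{s_j}\equiv-1\pmod{s_j}\quad(j<k).
\end{equation}
Let $e_0,\dots,e_{n+1}$ be the standard basis of $\Z^{n+2}$, let
$\one:=\sum e_i$, and let $\la\ ,\ \ra$ be the standard pairing. Inequalities
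between vectors are meant coordinatewise.

We regard $\PP^n$ as the hyperplane $z_0+\dots+z_{n+1}=0$ in $\PP^{n+1}$. Put
$H_i:=\{z_i=0\}\subset\PP^n$ and $U:=\PP^n\setminus\bigcup H_i$. Let
$L\subset\Z^{n+2}$ be a subgroup of finite index containing $\one$, with dual
lattice $L^*$. Let $T_L$ be the torus with cocharacter lattice $L/\Z\one$. Its
characters are the $z^u$ with $u\in L^*$ and $\la\one,u\ra=0$. It covers the
torus of $\PP^{n+1}$, and we denote the preimage of $U$ by $U_L$. This is
connected, because small loops around the $H_i$ generate the fundamental group
of the torus of $\PP^{n+1}$.

Choose rational $n$-forms $\omega_i$ on $\PP^n$ with
$\dv\omega_i=-\sum_{j\ne i}H_j$ and $\omega_i/\omega_j=z_i/z_j$. For
$q\in\Q^{n+2}$ with $\sum q_i=1$, put $\omega^q:=\prod\omega_i^{q_i}$. This is
a formal root of a rational pluricanonical form.

\begin{defn}
For a prime divisor $E$ on a normal birational model of $U_L$, put
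\[
c(E):=1+\min_j\ord_E\omega_j,\qquad
w(E):=\bigl(\ord_E\omega_i-\min_j\ord_E\omega_j\bigr)_i,
\]
\begin{equation}\label{aq}
a_q(E):=1+\ord_E\omega^q=c(E)+\la w(E),q\ra.
\end{equation}
\end{defn}

We have $\ord_Ez^u=\la w(E),u\ra$, and hence $w(E)\in L$.

\begin{lem}\label{val}
The integer $c(E)$ is non-negative. If $c(E)=0$, then $w(E)$ is a primitive
vector of $L$. If $E$ lies over $H_i$, then $c(E)=0$ and $w(E)$ is the
primitive vector of $L$ on the ray through $e_i$.
\end{lem}

\begin{proof}
The restriction of $\ord_E$ to $\C(U)$ is $e\cdot\ord_F$ for a prime divisor
$F$ over $\PP^n$ and an integer $e\ge1$. Then $w(E)=e\,w(F)$, and $c(E)$ is $e$
times the log discrepancy of $F$ for the simple normal crossing pair
$(\PP^n,\sum H_i)$. Thus $c(E)\ge0$. If $c(E)=0$, then $F$ is an lc place of
this pair, so it is a monomial valuation and $w(F)$ is primitive in $\Z^{n+2}$.
By Kummer theory, $e$ is the least positive integer such that
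$e\la w(F),u\ra\in\Z$ for all characters $z^u$ of $T_L$. This condition means
$e\,w(F)\in L$. For the last assertion take $F=H_i$.
\end{proof}

\begin{defn}
A normal projective variety $X$ is a Calabi--Yau variety of {\it Delsarte type}
with data $(L,q)$ if it has a birational map to $U_L$ under which
$\dv_X\omega^q=0$. We call $q$ its {\it transposed weight system}. We denote by
$m(L,q)$ the least integer $m\ge1$ with $mq\in L^*$.
\end{defn}

The log discrepancy of $E$ over such an $X$ is $a_q(E)$.

\begin{rem}
Let $V=\{\sum_i\prod_jx_j^{A_{ji}}=0\}$ be a well-formed normal hypersurface in
a weighted projective space, with $A$ invertible and with degree equal to the
sum of the weights. Let a finite diagonal group $G$ act on $V$, freely in
codimension one. The substitution $z_i=\prod_jx_j^{A_{ji}}$ identifies an open
subset of $V/G$ with some $U_L$. It identifies the residue form of $V$ with a
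constant multiple of $\omega^q$, where $Aq=\one$. So $V/G$ is of Delsarte type,
and $q$ is the weight system of the transposed polynomial
$\sum_j\prod_iy_i^{A_{ji}}$. The examples of \cite{E} and \cite[\S7]{ETW} are
of this form.
\end{rem}

\begin{prop}\label{basic}
Let $X$ be of Delsarte type with data $(L,q)$. Then $X$ is klt if and only if
all $q_i$ are positive. In that case the following hold.
\begin{enumerate}
\item The mld of $X$ is at least $\min q_i$.
\item The index of $X$ divides $m(L,q)$, and all log discrepancies of $X$ are
integral multiples of the reciprocal of the index.
\item Let $W$ be the set of primitive vectors $w$ of $L$ with $w\ge0$ and
$\la w,q\ra=1$. For every $u\in\Q^{n+2}\setminus\Q q$ there is $w\in W$ with
$\la w-\one,u\ra>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The criterion for klt and (1) follow from \eqref{aq} and Lemma \ref{val}. If
$mq\in L^*$, then $(\omega^q)^m=z^{m(q-e_0)}\omega_0^m$ is a rational
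$m$-canonical form with divisor zero on $X$. If $kK_X\sim0$, then $kK_X$ is
Cartier, so all log discrepancies lie in $k^{-1}\Z$. This proves (2).

For (3), put $u^0:=u-\la\one,u\ra q\neq0$. For a suitable $k\ge1$ the character
$z^{ku^0}$ is a non-constant rational function on $X$. It vanishes along some
prime divisor $E\subset X$, so $\la w(E),u^0\ra>0$. Since $a_q(E)=1$ and
$w(E)\ne0$, we get $c(E)=0$ and $\la w(E),q\ra=1$. Thus $w(E)\in W$, and
$\la w(E)-\one,u\ra=\la w(E),u^0\ra>0$.
\end{proof}

\begin{prop}\label{model}
Let $n\ge3$. Let $w^0,\dots,w^{n+1}\ge0$ be linearly independent primitive
vectors of $L$, each with at most two non-zero coordinates. Suppose that
$\one=\sum\lambda_jw^j$ with all $\lambda_j>0$. Let $P\supset T_L$ be the
complete toric variety whose rays are spanned by the images of the $w^j$, and
let $X\subset P$ be the closure of $U_L$. Then $X$ is normal and projective,
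the toric divisors of $P$ restrict to ample $\Q$-Cartier divisors $D_j$ on $X$,
and
\begin{equation}\label{div}
\dv_X\omega^q=\sum_j\bigl(\la w^j,q\ra-1\bigr)D_j
\qquad\text{whenever }\textstyle\sum q_i=1.
\end{equation}
\end{prop}

\begin{proof}
Each $w^j$ has a zero coordinate, so its image in $L/\Z\one$ is primitive. The
variety $P$ is projective and $\Q$-factorial of Picard number one. In Cox
coordinates $X$ is defined by
\[
f=\sum_i\prod_jx_j^{w^j_i}.
\]
Since $n+2\ge5$, any two of the $w^j$ have a common zero coordinate. So any two
variables are both absent from some monomial of $f$, and $X$ contains no orbit
of codimension two.

Fix $j$, and choose $k$ with $w^j_k=0$. The union of $T_L$ and the orbit of
$w^j$ is $\mathbb A^1\times(\C^*)^n$. There $X$ is defined by $\sum_iz_i/z_k$.
On the orbit this function restricts to
$1+\sum_{i\ne k,\ w^j_i=0}z_i/z_k$, and the characters in this non-empty sum
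are multiplicatively independent. So $X$ is smooth along the orbit and meets it
transversally. Hence the hypersurface $f=0$ is regular in codimension one. It
is therefore normal, and so is its quotient $X$.

Up to a constant, $\omega_k$ is the residue along $X$ of $z_k\Omega/\sum z_i$,
where $\Omega$ is the invariant volume form of $T_L$. So $\omega_k$ has a
simple pole along each component $E$ of $D_j$. Thus $c(E)=0$ and $w(E)=w^j$. As
the $\omega_i$ have no zeros or poles on $U_L$, \eqref{div} follows from
\eqref{aq}.
\end{proof}

\section{Small Mld and Large Index}

In this section $n\ge3$ and $t:=t_n$. Write
$\{1,\dots,n-1\}=S\sqcup S'$, where $S$ has an even number of elements. Put
\[
g:=t-\sum_{j\in S}\frac t{s_j},\qquad h:=t-\sum_{j\in S'}\frac t{s_j},
\]
\[
m_S:=\tfrac12g(h-1)+h,\qquad m'_S:=gh-\tfrac12g-h.
\]
Recall that a klt Fano variety $X$ is {\it exceptional} if $(X,B)$ is klt for
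every effective $\Q$-divisor $B\sim_\Q-K_X$.

\begin{thm}\label{ex}
There exist the following rational varieties of dimension $n$:
\begin{enumerate}
\item a klt Calabi--Yau variety of Delsarte type with mld $1/m_S$;
\item if $\gcd(g-2,h-1)=1$, a klt Calabi--Yau variety of Delsarte type with
index $m'_S$;
\item an exceptional Fano variety with mld
$\bigl(m_S-\frac g{g-2}\bigr)^{-1}$.
\end{enumerate}
\end{thm}

We first collect some properties of $g$ and $h$. By \eqref{syl},
$g+h=\frac32t+1$, and so $22\le\frac12t+1\le g,h\le t$. Also
\begin{equation}\label{cong}
(g,h)\equiv(1,0)\bmod s_j\ \ (j\in S),\qquad
(g,h)\equiv(0,1)\bmod s_j\ \ (j\in S').
\end{equation}
The numbers $t$ and $t/s_j$ $(j\ge1)$ are congruent to $2$ modulo $4$. Hence
$h$ is even and $g\equiv2\pmod4$.

Put $R:=S\cup\{0,n\}$ and
\[
L:=\Bigl\{w\in\Z^{n+2}\ \Big|\ \sum_{i\in R}w_i\text{ is even}\Bigr\}.
\]
Since $R$ has even cardinality, $\one\in L$. The function field of $U_L$ is
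obtained from $\C(z_1/z_0,\dots,z_n/z_0)$ by adjoining a square root of the
monomial $\prod_{i\in R}(z_i/z_0)$. So $U_L$ is rational.

\begin{lem}\label{family}
Let $\alpha$ be a positive even divisor of $g-2$ which is prime to $h-1$. Put
$m:=\frac12\bigl(g(h-1)+h\alpha\bigr)$. There is a klt Calabi--Yau variety of
Delsarte type with lattice $L$ and index $m$. If $\alpha=2$, its mld is $1/m$.
\end{lem}

\begin{proof}
Put $b:=(g-2)/\alpha$ and $v:=h+b(h-1)$. Consider the vectors
\[
w^0:=2e_0,\qquad w^j:=s_je_j+e_n\ \ (j\in S),\qquad
w^j:=s_je_j+e_{n+1}\ \ (j\in S'),
\]
\[
w^n:=(g+\alpha)e_n+e_{n+1},\qquad w^{n+1}:=2e_n+ve_{n+1}.
\]
They are linearly independent and lie in $L$. The vectors $w^1,\dots,w^n$ have
a coordinate equal to $1$. The vectors $w^0/2$ and $w^{n+1}/2$ are not in $L$.
So all of them are primitive in $L$. We have
\begin{equation}\label{one}
\one=\sum_{j<n}\frac{w^j}{s_j}+\frac{ge_n+he_{n+1}}t,
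\end{equation}
and $bw^n+w^{n+1}=(b+1)(ge_n+he_{n+1})$. So Proposition \ref{model} applies and
gives a variety $X$. Define $q$ by
\[
q_0:=\frac12,\qquad q_n:=\frac{h-1}{2m},\qquad q_{n+1}:=\frac\alpha{2m},
\]
\[
q_j:=\frac{1-q_n}{s_j}\ \ (j\in S),\qquad
q_j:=\frac{1-q_{n+1}}{s_j}\ \ (j\in S').
\]
Then $gq_n+hq_{n+1}=1$ and $\alpha q_n=(h-1)q_{n+1}$. It follows that
$\la w^j,q\ra=1$ for all $j$, and then $\sum q_i=1$ by \eqref{one}. All $q_i$
are positive. By \eqref{div}, $X$ is a klt Calabi--Yau variety with data
$(L,q)$.

For $j\in S$ we have $2mq_j=((g-1)(h-1)+h\alpha)/s_j$, which is an odd integer
by \eqref{cong}. For $j\in S'$ we have $2mq_j=(h-1)(g+\alpha)/s_j$, which is an
even integer. The integers $2mq_0=m$ and $2mq_n=h-1$ are odd, and
$2mq_{n+1}=\alpha$ is even. Thus $2mq$ is integral, and it is odd exactly in
the positions $i\in R$. This gives $mq\in L^*$, so the index divides $m$.

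By Lemma \ref{val}, the divisors over $H_n$ and $H_{n+1}$ have log
discrepancies $2q_n=(h-1)/m$ and $q_{n+1}=(\alpha/2)/m$. The two numerators are
coprime, so the index is exactly $m$. If $\alpha=2$, the least possible log
discrepancy $1/m$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Parts (1) and (2) are Lemma \ref{family} with $\alpha=2$ and $\alpha=g-2$.

For (3), take $\alpha=2$ and $m=m_S$, and keep $q$ and $w^0,\dots,w^n$. Replace
the last vector by
\[
w^{n+1}:=2e_n+v'e_{n+1},\qquad v':=v-1=m-h=\tfrac12g(h-1).
\]
It is again primitive in $L$. With $\Delta:=(g+2)v'-2$ we have
\begin{equation}\label{inv}
\Delta e_n=v'w^n-w^{n+1},\qquad\Delta e_{n+1}=(g+2)w^{n+1}-2w^n.
\end{equation}
So \eqref{one} gives $\one=\sum\lambda_jw^j$, where $\lambda_j=1/s_j$ for $j<n$
and
\[
\lambda_n=\frac{(g-2)m-g}{t\Delta}\ \ge\ \lambda_{n+1}=\frac{2m}{t\Delta}>0.
\]
Let $X'$ be the variety given by Proposition \ref{model}, and put $D:=D_{n+1}$.
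By \eqref{div}, $\dv_{X'}\omega^q=-D/m$. Hence $-K_{X'}\sim_\Q D/m$ is ample.

\step{I} We compute the mld. For $w=\sum\mu_jw^j\in\Q^{n+2}$ put
\[
\psi(w):=\mu_{n+1}-\lambda_{n+1}\min_j\frac{\mu_j}{\lambda_j}\ \ge0.
\]
This is the coefficient of $w^{n+1}$ when the class of $w$ modulo $\one$ is
written in a cone of the fan. So $\ord_ED=\psi(w(E))$, and the log discrepancy
of $E$ over $X'$ is
\[
a_q(E)+\psi(w(E))/m.
\]
In particular $X'$ is klt.

The number $a_q(E)$ is a positive multiple of $1/m$. We have $q_i>1/m$ for
$i\le n$. So $a_q(E)=1/m$ exactly when $c(E)=0$ and $w(E)=e_{n+1}$, and this
occurs over $H_{n+1}$. By \eqref{inv},
\[
\psi(e_{n+1})=\frac{g+2}\Delta+\frac{2\lambda_{n+1}}{\Delta\lambda_n}
=\frac g{(g-2)m-g}<1.
\]
Hence the mld is $(1+\psi(e_{n+1}))/m=(g-2)/((g-2)m-g)$, as claimed.

\step{II} We bound $\sum_i\psi(e_i)$. For $w=e_i$, the coefficients $\mu_j$
with $j<n$ are non-negative. As $\lambda_{n+1}\le\lambda_n$, we get
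$\psi(e_i)\le|\mu_n|+|\mu_{n+1}|$. Since $v'\ge g+3$, we have
$\Delta\ge g(v'+1)$. So \eqref{inv} shows that $|\mu_n|+|\mu_{n+1}|\le1/g$ for
$i=n,n+1$. For $i<n$ the same sum is at most $1/(gs_i)$. Therefore
$\sum_i\psi(e_i)\le3/g$.

\step{III} We prove that $X'$ is exceptional. Let $B\sim_\Q-K_{X'}$ be
effective. Write $B=D/m+\frac1k\dv_{X'}\varphi$ with $\varphi\in\C(U_L)$. The
log discrepancy of $E$ for $(X',B)$ is $a_q(E)-\frac1k\ord_E\varphi$. Since $B$
is effective and $\Q$-Cartier,
\[
\tfrac1k\ord_E\varphi\ge-\psi(w(E))/m\qquad\text{for every }E.
\]
Let $\pi:Z\to\PP^n$ be the normalization of $\PP^n$ in $\C(U_L)$. It has degree
two. By the last inequality, the divisor
\[
\Gamma:=\pi^*\Bigl(\frac1m\sum_i\psi(e_i)H_i\Bigr)+\frac1k\dv_Z\varphi
\]
is effective. It is $\Q$-Cartier, $\Gamma\le\pi^*\pi_*\Gamma$, and
$\deg\pi_*\Gamma\le6/(gm)$ by II.

An effective $\Q$-divisor of degree one on $\PP^n$ has multiplicity at most one
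at every point, so it is log canonical. The log discrepancy of $E$ for
$\pi^*K_{\PP^n}$ is $c(E)+\la w(E),\one\ra$. This is at most $m\,a_q(E)$,
because all $q_i\ge1/m$. Hence
\[
\frac1k\ord_E\varphi\le\ord_E\pi^*\pi_*\Gamma
\le\frac6{gm}\cdot m\,a_q(E)<a_q(E).
\]
So $(X',B)$ is klt.
\end{proof}

\begin{note}
The table in the introduction comes from the following choices.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$n$ & $S$ & $(g,h)$ & $m_S$ & $m'_S$\\ \hline
3 & $\{1,2\}$ & $(22,42)$ & $493$ & $871$\\
3 & $\emptyset$ & $(42,22)$ & $463$ & $881$\\
4 & $\{2,3\}$ & $(1506,1204)$ & $907063$ & $1811267$
\end{tabular}
\end{center}
In each row $\gcd(g-2,h-1)=1$. The threefold with mld $1/493$ is the quotient
of
\[
\{x_0^2+x_1^3+x_2^7+x_1x_2x_3^{24}x_4^2+x_3x_4^{452}=0\}
\subset\PP(231,154,66,10,1)
\]
by $\mu_{493}$, acting with weights $(0,0,0,41,1)$. The threefold with index
$881$ is the quotient of
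\[
\{x_0^2+x_1^3+x_2^7+x_3^{82}x_4^2+x_1x_2x_3x_4^{43}=0\}
\subset\PP(42,28,12,1,1)
\]
by $\mu_{881}$, acting with weights $(0,0,0,-43,1)$. For $n=3$ and $S=\{1,2\}$,
part (3) gives the value $10/4919$ of \cite{ELW}.
\end{note}

\begin{cor}\label{false}
The conjectures \cite[Conjecture 4.4]{E} and \cite[Conjecture 7.10]{ETW} fail
for every $n\ge3$, and \cite[Conjecture 1.2]{ELW} fails for every $n\ge4$. For
$S=\{1,n-1\}$ we have $\gcd(g-2,h-1)=1$, and
\[
m_S\sim\tfrac5{18}s_n^2,\qquad m'_S\sim\tfrac59s_n^2\qquad(n\to\infty).
\]
\end{cor}

\begin{proof}
Let $S=\{1,n-1\}$ and $t':=t_{n-1}$, so that $t=t'(t'+1)$. Then
$g=\frac23t-t'$ and $h=\frac56t+t'+1$. This gives the asymptotics, and
\[
g-2=\tfrac13(t'-2)(2t'+3),\qquad h-1=\tfrac16t'(5t'+11).
\]
The number $h-1$ is prime to $6$, so a common prime factor $p$ has $p\ge5$. If
$p\mid t'$, then $3(g-2)\equiv-6\not\equiv0\pmod p$. If $p\mid5t'+11$, then
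$5(t'-2)\equiv-21$ and $5(2t'+3)\equiv-7\pmod p$, so $p=7$. But $t'\equiv6$ or
$0\pmod7$, so $7\nmid5t'+11$. Hence the gcd is $1$.

For $n\ge4$ we have $t\ge1806$ and $t'\le t/43$. So $gh>0.536\,t^2$, and
\begin{equation}\label{ours}
m_S-2>0.268\,t^2,\qquad m'_S>0.535\,t^2.
\end{equation}
The reciprocals of the values conjectured in \cite{ELW} are less than
$s_n(s_n+3)/4<0.251\,t^2$. This settles the Fano case.

For the other two conjectures, the cases $n=3,4$ are in the Note; the
conjectured values are listed in the introduction of \cite{ET}. Let $n\ge5$ and
$\ell:=\lfloor n/2\rfloor$.

\step{I} Esser's example \cite[\S3, Theorem 5.1]{ET} is a quotient of a
hypersurface whose monomials have the form $x_k^{b_k}x_{k'}$ or $x_0^2$. For
odd $n$ the equation is a loop containing $x_0^2x_{n+1}$ and $x_n^{b_n}x_0$.
For even $n$ it is $x_0^2$ plus a loop containing $x_1^3x_{n+1}$ and
$x_n^{b_n}x_1$. Here $b_k=s_k$ for $k\le\ell$. For $\ell<k\le n$ and
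$j=2\ell+1-k$,
\[
b_k=1+(s_j-1)^2B,
\]
where $B$ is an alternating sum with $0<B\le b_{j+1}\cdots b_{k-1}$. The
reciprocal of the mld is an alternating sum which is less than $b_0\cdots b_n$
for odd $n$, and less than $b_1\cdots b_n$ for even $n$.

Put $\Pi_k:=b_0\cdots b_{k-1}$ and $\Pi:=\Pi_n$. For $\ell<k\le n$ we get
$b_k\le1+(1-1/s_j)\Pi_k$. By induction $\Pi_k\le t_k$. Taking $k=n-1$ gives
\[
\Pi<0.67\,t\quad(n\text{ odd}),\qquad\Pi<0.86\,t\quad(n\text{ even}).
\]
Taking $k=n$, we see that the reciprocal of the mld is less than
$\Pi(1+\frac12\Pi)$ or $\frac12\Pi(1+\frac23\Pi)$, respectively. Both numbers
are less than $t^2/4$, hence less than $m_S$.

\step{II} The example of \cite[\S7]{ETW} (see also \cite[\S7]{ET}) is $V'/G$,
where $G$ is diagonal and acts freely in codimension one. The equation of the
Calabi--Yau hypersurface $V'$ is that of I, except that the last two exponents
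$b'_n,b'_{n+1}$ are chosen so that $x_n$ and $x_{n+1}$ have weight $1$. Let $d$
be its degree and $A$ its exponent matrix.

On setting $x_n=x_{n+1}=1$, the first $n$ monomials become a sum of chains of
determinant $\Pi$. The weights $\kappa_0,\dots,\kappa_{n-1}$ of its transpose
lie in $(0,1)\cap\Pi^{-1}\Z$. Multiply the degree equations of these $n$
monomials by the $\kappa_j$ and add them. This gives
$d-2=d\sum\kappa_j-\kappa_i-\kappa_{i'}$ for two indices $i,i'$. Thus
$0<d(1-\sum\kappa_j)<2$, and so $d<2\Pi$.

It follows that $b'_n=(d+1)/2\le\Pi$ for odd $n$, and
$b'_n=(2d+1)/3<\frac43\Pi$ for even $n$. Since $b'_{n+1}<d$, the diagonal
automorphism group of $V'$ has order $\det A/d\le\Pi b'_n$. For even $n$, $G$
is a proper subgroup of it, because $G$ does not contain $x_0\mapsto-x_0$. The
index of $V'/G$ divides $|G|$, so it is at most $\Pi^2$ or $\frac23\Pi^2$,
respectively. Both numbers are less than $t^2/2$, hence less than $m'_S$ by
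\eqref{ours}.
\end{proof}

\section{Optimality for Varieties of Delsarte Type}

\begin{thm}\label{opt}
Among klt Calabi--Yau varieties of Delsarte type of dimension $n$, the smallest
mld is asymptotic to $18/(5s_n^2)$, and the largest index is asymptotic to
$5s_n^2/9$, as $n\to\infty$.
\end{thm}

We need four lemmas. The first two adapt arguments of \cite{P}, \cite{A} and
\cite{S}.

\begin{lem}\label{mink}
Let $\ell\ge1$ and $p=(p_0,\dots,p_\ell)\in\Q_{>0}^{\ell+1}$. Let
$\Lambda\subset\Z^{\ell+1}$ be a subgroup of index $r$. Let
$\Y\subset\Lambda\cap p^\perp$ be a set such that for each
$u\in\Q^{\ell+1}\setminus\Q p$ there is $y\in\Y$ with $\la y,u\ra>0$. Suppose
that $\beta\in\Q_{>0}^{\ell+1}$ satisfies $y\ge-\beta$ for all $y\in\Y$.
\begin{enumerate}
\item Let $1\le k\le\ell$ and $\Theta>0$. If $\sum_{i\ge k}y_ip_i\ge-\Theta$
for all $y\in\Y$, and $\sum_{i<k}\beta_ip_i+\Theta\le1$, then
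$p_0\cdots p_{k-1}\le\Theta$.
\item Let $\mu>0$ be minimal with $\mu p\in\Lambda^*$. If $\la\beta,p\ra\le1$,
then $r\mu\prod_{i\ne j}p_i\le\beta_j$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Dividing $p$ (and $\Theta$) by a number at most $1$ only strengthens the
conclusions. So we may assume that $\sum_{i<k}\beta_ip_i+\Theta=1$ in (1), and
that $\la\beta,p\ra=1$ in (2). Put $\phi(u):=\la\beta,u\ra$.

(1) Let $u$ be supported on the indices $i<k$. The $k$ linear forms
$u_i/p_i-\phi(u)$ have determinant $\Theta/(p_0\cdots p_{k-1})$. Suppose that
this is less than $1$. By Minkowski's theorem, there is a non-zero integral $u$
at which all these forms have absolute value less than $1$. We may assume
$\phi(u)\ge0$. For $y\in\Y$ we have $\sum_{i<k}(y_i+\beta_i)p_i\le1$ and
$u_i<(\phi(u)+1)p_i$ for $i<k$. Hence
\[
\la y,u\ra=\sum_{i<k}(y_i+\beta_i)u_i-\phi(u)<1.
\]
So the integer $\la y,u\ra$ is at most $0$ for all $y\in\Y$. Since $u_\ell=0$,
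we have $u\notin\Q p$, which is a contradiction.

(2) The map $F(u):=(u_i/p_i-\phi(u))_{i\ne j}$ has kernel $\R p$. The
determinant of $(F,\phi)$ is $\pm\beta_j/\prod_{i\ne j}p_i$, and
$\phi(\mu p)=\mu$. So the lattice $F(\Lambda^*)$ has covolume
$\beta_j/(r\mu\prod_{i\ne j}p_i)$. If this is less than $1$, there is
$u\in\Lambda^*\setminus\Q p$ with $|u_i/p_i-\phi(u)|<1$ for $i\ne j$. Changing
its sign if necessary, we may assume $u_j/p_j\le\phi(u)$. Then
$u_i<(\phi(u)+1)p_i$ for all $i$. So the integer
$\la y,u\ra=\la y+\beta,u\ra-\phi(u)$ is less than $1$ for all $y\in\Y$, which
is again a contradiction.
\end{proof}

For $q_0\ge\dots\ge q_{n+1}>0$ with sum $1$, put
\[
P_k:=q_0\cdots q_{k-1},\qquad T_k:=q_k+\dots+q_{n+1}.
\]
Call $q$ {\it admissible} if $P_k\le T_k$ for $1\le k\le n+1$. Put
$\theta(x):=x-1-\log x\ge0$.

\begin{lem}\label{abel}
If $q$ is admissible, then for $1\le k\le n+1$,
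\[
\sum_{i<k}\theta\Bigl(\frac1{s_iq_i}\Bigr)\le\log(t_kP_k)+\frac{T_k}{q_{k-1}}.
\]
In particular $1/P_k\le t_k\exp(T_k/q_{k-1})$.
\end{lem}

\begin{proof}
Put $\delta_k:=T_k-1/t_k=\sum_{i<k}(1/s_i-q_i)$. Summation by parts gives
\[
\sum_{i<k}\theta\Bigl(\frac1{s_iq_i}\Bigr)
=\log(t_kP_k)+\frac{\delta_k}{q_{k-1}}
-\sum_{j=1}^{k-1}\delta_j\Bigl(\frac1{q_j}-\frac1{q_{j-1}}\Bigr).
\]
Suppose that $\delta_j\ge0$ for all $j<k$. As $t_kP_k\le1+t_k\delta_k$, we get
$0\le\log(1+t_k\delta_k)+\delta_k/q_{k-1}$, and so $\delta_k\ge0$. By induction
all $\delta_j$ are non-negative. The lemma follows, since $\delta_k\le T_k$.
\end{proof}

\begin{lem}\label{stab}
Consider a sequence of admissible vectors with $n\to\infty$ and
$t_{n+1}P_{n+1}\le8$. There is a constant $C$ such that
$C^{-1}\le s_iq_i\le C$ for all $i\le n$. Moreover $q_i\to1/s_i$ for each fixed
$i$.
\end{lem}

\begin{proof}
Lemma \ref{abel} with $k=n+1$ gives
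$\sum_{i\le n}\theta(1/(s_iq_i))\le1+\log8$. This proves the first assertion.

Pass to any subsequence along which each $q_i$ has a limit $q_i^\infty$. Then
$\sum_i\theta(1/(s_iq_i^\infty))<\infty$, so $s_iq_i^\infty\to1$ as
$i\to\infty$. By dominated convergence, $T_k$ tends to
$T_k^\infty:=\sum_{i\ge k}q_i^\infty$. Lemma \ref{abel} and $P_k\le T_k$ give
\[
\sum_{i<k}\theta\Bigl(\frac1{s_iq_i^\infty}\Bigr)
\le\log(t_kT_k^\infty)+\frac{T_k^\infty}{q_{k-1}^\infty}.
\]
The right side tends to $0$ as $k\to\infty$, because
$\sum_{i\ge k}1/s_i=1/t_k$. Hence $q_i^\infty=1/s_i$ for all $i$.
\end{proof}

\begin{lem}\label{boxes}
Distribute the masses $1/s_j$, $j\ge j_0$, among finitely many boxes, two of
which are marked. Let $G$ be the product of $1-\sigma$ over the marked boxes
and of $(1-\sigma)^2$ over the other boxes, where $\sigma$ is the mass in the
box. Then $G\le\frac14$ if $j_0=0$, and $G\le\frac59$ if $j_0=1$.
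\end{lem}

\begin{proof}
Let $x$ be the largest mass and $x'$ the sum of the others. So $(x,x')$ is
$(\frac12,\frac12)$ or $(\frac13,\frac16)$. If $x$ is in an unmarked box, then
$G\le(1-x)^2$, which is enough. Otherwise let $y\le x'$ be the mass in the
other marked box. We have $1-x-\sigma\le(1-x)e^{-\sigma/(1-x)}$ and
$(1-\sigma)^2\le e^{-\sigma/(1-x)}$. Hence
\[
G\le(1-x)(1-y)e^{-(x'-y)/(1-x)}.
\]
The right side is increasing in $y$ for $y\le x$. So $G\le(1-x)(1-x')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
In view of Theorem \ref{ex} and Corollary \ref{false}, only the bounds remain.
Take a sequence of klt Calabi--Yau varieties of Delsarte type with
$n\to\infty$. Denote their data by $(L,q)$, with $q_0\ge\dots\ge q_{n+1}$. Put
$m:=m(L,q)$ and $r:=[\Z^{n+2}:L]$, and let $W$ be as in Proposition
\ref{basic}. Both the index and the reciprocal of the mld are at most $m$. So
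we may assume that $m\ge t_n^2/4$.

Apply Lemma \ref{mink} with $\Lambda=L$, $p=q$, $\Y=W-\one$ and $\beta=\one$.
It shows that $q$ is admissible and that $mP_{n+1}\le1$. Hence Lemma \ref{stab}
applies. After passing to a subsequence, we are in one of two cases:
\begin{center}
(A) $q_{n+1}/q_n\to0$;\qquad
(B) $q_{n+1}/q_n$ is bounded away from $0$.
\end{center}
Put $\nu:=1$ in case (A) and $\nu:=2$ in case (B). We shall prove
\begin{equation}\label{goal}
\limsup m/t_n^2\le\tfrac5{18}\nu.
\end{equation}
This is enough, since in case (B) the mld is at least $q_{n+1}$, which is
bounded below by a positive constant times $1/s_n$.

Fix $K\ge2$ and put $\tau:=t_K$. The coordinates $i<K$ of a vector form its
{\it head}, and the others its {\it tail}. Below $n$ is large, and the implied
constants may depend on $K$ and on the sequence.

\step{I} We describe the heads of the vectors in $W$. By Lemma \ref{stab},
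$s_jq_j>\tau/(\tau+1)$ for $j<K$. So every $w\in W$ satisfies
$\sum_{j<K}w_j/s_j<1+1/\tau$. Thus
\[
\sum_{j<K}\frac{w_j}{s_j}=1-\frac\rho\tau
\]
for an integer $\rho$ with $0\le\rho\le\tau$. We call $\rho$ the {\it level} of
$w$. By \eqref{syl}, $w_j\equiv\rho\pmod{s_j}$ for $j<K$.

If $\rho=0$, the head of $w$ is $s_je_j$ for some $j<K$. Let $W_j$ be the set
of vectors of $W$ with this head. If $\rho\ge1$, then $w_j<s_j$, so that
\begin{equation}\label{level}
w_j=\rho-s_j\lfloor\rho/s_j\rfloor\quad(j<K),\qquad
\sum_{j<K}\lfloor\rho/s_j\rfloor=\rho-1.
\end{equation}
For $u=e_j+\sum_{i<K}(\tau/s_i)e_i$ we have $\la w-\one,u\ra=w_j-\rho$. This is
positive only for $w\in W_j$. By Proposition \ref{basic}(3), each $W_j$ is
non-empty.

\step{II} We eliminate the head. Let $M\subset\Z^{n+2}$ consist of the vectors
with zero head, and put $\Lambda:=L\cap M$. The $K\times K$ matrix with rows
$(s_je_j-\one)_{i<K}$ has determinant $\tau(1-\sum_{j<K}1/s_j)=1$. So for any
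choice of $w^j\in W_j$, the vectors $w^j-\one$ form a basis of a complement to
$M$ in $\Z^{n+2}$. They lie in $L\cap q^\perp$. Hence $[M:\Lambda]=r$ and
$\la\Lambda,q\ra=\la L,q\ra=m^{-1}\Z$.

Let $\Y$ be the set of all vectors
\begin{equation}\label{y}
y=(w-\one)+\sum_{j<K}\lfloor\rho/s_j\rfloor(w^j-\one)
=w-\rho\one+\sum_{j<K}\lfloor\rho/s_j\rfloor w^j,
\end{equation}
where $w\in W$ has level $\rho\ge1$, and $w^j\in W_j$. By \eqref{level},
$\Y\subset\Lambda\cap q^\perp$. All coordinates of $y$ are at least $-\tau$.

Let $u'$ be a rational tail which is not a multiple of the tail of $q$. Choose
$w^j\in W_j$ whose tail has the largest pairing with $u'$. Extend $u'$ to the
vector $u$ with $\la w^j-\one,u\ra=0$ for all $j<K$. Then $\la w-\one,u\ra\le0$
for all $w$ of level $0$. So Proposition \ref{basic}(3) gives a $w$ of positive
level with $\la w-\one,u\ra>0$. The corresponding $y$ has $\la y,u'\ra>0$. Thus
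Lemma \ref{mink} applies to $\Lambda\subset M$ and $\Y$.

We normalize the weights. Put $\zeta:=\tau T_K$. By Lemma \ref{stab} and the
proof of Lemma \ref{abel}, $\zeta\ge1$ and $\zeta\to1$. Define
\[
\bar q:=(1/s_0,\dots,1/s_{K-1},\ q_K/\zeta,\dots,q_{n+1}/\zeta),
\]
with products $\bar P_k$ and sums $\bar T_k$. This vector is decreasing, it has
sum $1$, and $\bar P_K=\bar T_K=1/\tau$. The numbers $s_i\bar q_i$, $i\le n$,
are bounded above and away from $0$. We take for $p$ the tail of $\bar q$. Then
the number $\mu$ of Lemma \ref{mink} is $m\zeta\ge m$.

\step{III} We use that the vectors of $W$ are primitive. Put
$J:=\{j<K\mid s_j\nmid r\}$. If $s_je_j$ is primitive in $L$, then $e_j$ has
order $s_j$ modulo $L$. So for $j\in J$, every vector in $W_j$ has a non-zero
tail. The pairing of this tail with $q$ is $\epsilon_j:=1-s_jq_j$.

For $j\in J$, let $i_j$ be the least index $i$ with $q_i\le\epsilon_j$. These
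tails are supported on indices $i\ge i_j$, so
\begin{equation}\label{star}
\sum_{i\ge i_j}w_iq_i\ge q_{i_j}\qquad(w\in W_j).
\end{equation}
Since $\epsilon_j\to0$, we have $i_j\to\infty$.

In case (B) we adjust the $i_j$ with $i_j\ge n$. We claim that $W_j$ then has
only one element. Otherwise two of its elements differ by
$\alpha_1e_n-\alpha_2e_{n+1}\in q^\perp$, where
\[
0<\alpha_1,\alpha_2\le\epsilon_j/q_{n+1}<q_{n-1}/q_{n+1}=O(t_n/t_{n-1}).
\]
Write $(q_n,q_{n+1})=(\alpha_2\eta,\alpha_1\eta)$. Apply Lemma \ref{mink}(2) to
the lattice $\Z^{n+1}$, the vector $(q_0,\dots,q_{n-1},\eta)$, and the image of
$W-\one$ under
\[
y\mapsto(y_0,\dots,y_{n-1},\ \alpha_2y_n+\alpha_1y_{n+1}),
\]
with $\beta=(1,\dots,1,\alpha_1+\alpha_2)$. Together with Lemma \ref{abel} it
gives
\[
m\le(\alpha_1+\alpha_2)/P_n=O(t_n^2/t_{n-1}).
\]
This contradicts $m\ge t_n^2/4$, and proves the claim. We redefine $i_j$ to be
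an index in the support of the tail of the unique element of $W_j$. Then
\eqref{star} still holds, and $i_j\ge n$.

In both cases put
\[
\gamma_i:=1-\sum_{j\in J,\ i_j=i}\Bigl(\frac1{s_j}-\frac1\tau\Bigr)
\ \in\ [1/\tau,1].
\]
Let $K<k\le n+1$ and $y\in\Y$. By \eqref{y} and \eqref{star},
\[
\sum_{i\ge k}y_iq_i\ \ge\ -\rho T_k+\sum_{j\in J,\ i_j\ge k}
\Bigl(\frac\rho{s_j}-1\Bigr)q_{i_j}\ \ge\ -\tau\sum_{i\ge k}\gamma_iq_i.
\]
For the last step, note that the coefficient of $\rho$ is negative and that
$\rho\le\tau$. Lemma \ref{mink}(1), with all $\beta_i=\tau$, now gives
\begin{equation}\label{improved}
\bar P_k\le\sum_{i\ge k}\gamma_i\bar q_i\qquad(K<k\le n+1).
\end{equation}
In particular $\bar q$ is admissible.

The case $k=n+1$ above shows $y_{n+1}\ge-\tau\gamma_{n+1}$. In case (B) we also
have $y_n\ge-\tau\gamma_n$, by \eqref{y} and the adjustment of the $i_j$. So
Lemma \ref{mink}(2) gives
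\[
rm\bar P_n\bar q_n\le\gamma_{n+1},\qquad\text{and in case (B) also}\quad
rm\bar P_n\bar q_{n+1}\le\gamma_n.
\]
Combine these with \eqref{improved} for $k=n$. In case (A) the term
$\gamma_{n+1}\bar q_{n+1}$ is $o(\gamma_n\bar q_n)$. In both cases we obtain
\begin{equation}\label{mbound}
m\le(\nu+o(1))\,\frac{\gamma_n\gamma_{n+1}}{r\bar P_n^2}.
\end{equation}

\step{IV} We estimate $\bar P_n$. Put $R_k:=1/(t_k\bar P_k)$. For $k\le n$ we
have $\bar T_k=O(1/s_k)$, so Lemma \ref{abel} gives
\[
R_k\le1+O(1/s_{k-1}).
\]
For $K<k<n$, \eqref{improved} gives
$\bar P_k\le\gamma_k\bar q_k(1+O(1/s_k))$. Since
$\bar P_{k+1}=\bar P_k\bar q_k$ and $t_{k+1}\ge t_k^2$, we get
\[
R_{k+1}\le\gamma_k\bigl(1+O(1/s_k)\bigr)R_k^2
\le\gamma_k\bigl(1+O(1/s_{k-1})\bigr)R_k.
\]
Let $k_1$ be the least of $n$ and the $i_j$. Then $k_1\to\infty$, and
$\gamma_k=1$ for $k<k_1$. Multiplying these inequalities over $k_1\le k<n$
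gives $R_n\le(1+o(1))\prod_{k<n}\gamma_k$. By \eqref{mbound},
\begin{equation}\label{final}
\frac m{t_n^2}\le(\nu+o(1))\,\frac Gr,\qquad
G:=\gamma_n\gamma_{n+1}\prod_{k<n}\gamma_k^2.
\end{equation}

\step{V} We bound $G/r$. Regard the indices $i$ as boxes, with $n$ and $n+1$
marked. For $j\in J$, the box $i_j$ contains the mass $1/s_j-1/\tau$. Increase
each of these masses to $1/s_j$, and put the masses $1/s_j$, $j\ge K$, in a new
unmarked box. This changes $G$ by at most $\delta:=2(K+1)/t_K$.

If $r=1$, then $J=\{0,\dots,K-1\}$, and Lemma \ref{boxes} gives
$G\le\frac14+\delta$. If $r=2$, then $J=\{1,\dots,K-1\}$, and Lemma \ref{boxes}
gives $G/r\le\frac5{18}+\delta$. If $r=3$, then $0\in J$, so
$G/r\le\frac16+\delta$. If $r\ge4$, then $G/r\le\frac14$.

By \eqref{final}, $\limsup m/t_n^2\le\nu(\frac5{18}+\delta)$. Letting
$K\to\infty$ proves \eqref{goal}.
\end{proof}

\begin{rem}
For klt Calabi--Yau pairs with standard coefficients, the smallest mld is
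conjectured to be $1/(s_{n+1}-1)$, and the largest index to be
$(s_n-1)(2s_n-3)$ \cite[\S3]{ETW}. Our results are consistent with these two
conjectures. Theorem \ref{opt} says that, for Delsarte type, forbidding a
boundary divisor costs asymptotically the same factor $5/18$ in both problems.
We do not know whether $1/493$ and $881$ are the extreme values among all klt
Calabi--Yau threefolds.
\end{rem}

\end{document}
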